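# String Constraints with the ReplaceAll Function: A Short Proof of the EXPSPACE Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Hague, Lin and Wu proved that satisfiability of straight-line string constraints with regular constraints and the replaceAll function is in EXPSPACE, when patterns are regular expressions and replacements may be variables. We give a short, self-contained proof. It builds no automaton for leftmost-longest matching and computes no pre-images. The correct choice of matches is the lexicographically least one, and it can be found by multiplying short lists. A constraint can then be decided by evaluating it in finite monoids. The same argument gives PSPACE whenever the subject arguments of replaceAll are nested to bounded depth. For regular-expression patterns, the original paper obtained this for depth one.

## 1 Introduction

Symbolic execution of a string-manipulating program produces a sequence of assignments and assertions, and a solver must decide whether some input passes all the assertions. In web applications the assignments often use $\mathsf{replaceAll}(y,e,z)$, which substitutes the *replacement* $z$ for the matches of the *pattern* $e$ in the *subject* $y$.

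**Example 1.1.** A program strips tags from an input $w$ and inserts the result into a template. It can produce a page matching an attack pattern exactly when the following is satisfiable:

$$y=\mathsf{replaceAll}(w,e_{\rm tag},\varepsilon)\ \wedge\ x=\mathsf{replaceAll}(\mathit{template},e_{\rm slot},y)\ \wedge\ x\in e_{\rm attack}.$$

Chen et al. [1] showed that such *straight-line* constraints can be decided in exponential space. Their proof builds a parsing automaton that guesses the matches and verifies that each is leftmost and longest, by tracking a vector of sets of states and a set of forbidden states. Products with this automaton are then rewired so as to eliminate the equations one at a time. Later work [2, 4] recast the elimination as a general propagation of pre-images. That simplifies the outer loop, but a pre-image construction for leftmost-longest matching is still needed, with bounds on its size.

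**Contribution.** We prove the theorem of [1] without that construction (Theorem 4.1). The proof rests on two observations.

- Record a choice of matches by marking the letters of the subject. The leftmost-longest choice is then the lexicographically least marking (Lemma 6.1). An automaton need only check that the marked factors match the pattern.
- In an ordered list of markings, we may discard any marking whose state pairs in this automaton are all realised by earlier ones. Discarding is compatible with concatenation and leaves quadratically many entries (Lemma 6.3).

Together they give a single identity that computes the image of $\mathsf{replaceAll}(y,e,z)$ in a monoid from images of $y$ and $z$ (Proposition 6.4). The decision procedure applies this identity recursively.

The proof covers all patterns, including those matching the empty string, for which [1] omits the general construction. Its only outside ingredients are the standard NFA constructions for regular expressions and Savitch's theorem. As no subset construction occurs, it also improves a PSPACE bound of [1] (Corollary 4.3).

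**Organisation.** Sections 2 and 3 fix the notation and the language, and Section 4 states the results. Section 5 outlines the proof and Section 6 gives it in full. Section 7 discusses earlier work.

## 2 Preliminaries

**General Notation.** We fix a finite alphabet $\Sigma$ and write $\varepsilon$ for the empty string. A monoid morphism $h:\Sigma^*\to M$ is specified, and stored, by the images of the letters. The binary relations on a set $Q$ form a monoid $\mathrm{Rel}(Q)$ under left-to-right composition.

**Regular Languages.** Regular expressions are built from $\emptyset$, $\varepsilon$ and letters by union, concatenation and star. The language $\mathcal L(e)$ of an expression $e$ has a nondeterministic finite automaton (NFA) with $O(|e|)$ states, computable in polynomial time.

We view the transitions of an NFA $(Q,\delta,q_0,F)$ as a morphism $\delta$ into $\mathrm{Rel}(Q)$, where $(p,q)\in\delta(u)$ means that $u$ labels a path from $p$ to $q$. A relation is *accepting* if it meets $\{q_0\}\times F$. Thus $u$ is accepted iff $\delta(u)$ is accepting.

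**Computational Complexity.** By Savitch's theorem [13], nondeterministic polynomial space equals PSPACE and nondeterministic exponential space equals EXPSPACE.

## 3 The core constraint language

### 3.1 Semantics of the replaceAll Function

We use the leftmost-longest semantics of [1], writing the copying of unmatched text one letter at a time.

**Definition 3.1.** Let $L=\mathcal L(e)$ and $v\in\Sigma^*$. The function $f(u)=\mathsf{replaceAll}(u,e,v)$ is given by the following recursion, in which $a$ denotes a letter.

- Case $\varepsilon\notin L$. We set $f(\varepsilon)=\varepsilon$. If $t$ is the longest prefix of $u=tw$ in $L$, then $f(u)=v\,f(w)$. If no prefix of $u=aw$ is in $L$, then $f(u)=a\,f(w)$.
- Case $\varepsilon\in L$. Let $t$ be the longest prefix of $u$ in $L$. If $u=t$, then $f(u)=v$. If $u=taw$, then $f(u)=v\,a\,f(w)$.

### 3.2 Straight-Line String Constraints

**Definition 3.2.** A *term* is a string variable or a string constant. An $\mathsf{SL}[\mathsf{replaceAll}]$ constraint with regular-expression patterns is a formula $C=\varphi\wedge\psi$ of the following form.

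- $\varphi$ is a conjunction $x_1=P_1\wedge\dots\wedge x_k=P_k$ with distinct variables $x_i$. Each $P_i$ is a concatenation $y\circ z$ or an expression $\mathsf{replaceAll}(y,e,z)$, where $e$ is a regular expression and $y,z$ are terms not among $x_i,\dots,x_k$.
- $\psi$ is a conjunction of regular constraints $x\in e$.

The variables other than $x_1,\dots,x_k$ are the *source variables*. Every assignment of strings to them extends uniquely to an assignment satisfying $\varphi$.

## 4 The satisfiability problem

The problem is to decide whether a given constraint $C$ has a satisfying assignment. We reprove the main theorem of [1].

**Theorem 4.1.** *Satisfiability of $\mathsf{SL}[\mathsf{replaceAll}]$ constraints with regular-expression patterns is in EXPSPACE.*

The space used depends on the following parameter from [1].

**Definition 4.2.** The *dependency graph* of $C$ has the terms of $C$ as vertices. Each equation $x=y\circ z$ or $x=\mathsf{replaceAll}(y,e,z)$ contributes an $\mathsf l$-edge from $x$ to $y$ and an $\mathsf r$-edge from $x$ to $z$. The *$\mathsf l$-length* of $C$ is the largest number of $\mathsf l$-edges on a path.

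In [1] only variables are vertices, which changes the $\mathsf l$-length by at most one.

On a constraint of size $N$ and $\mathsf l$-length $\ell$, our procedure runs in nondeterministic space $N^{O(\ell+1)}$. This yields the theorem and also the following.

**Corollary 4.3.** *For every constant $c$, satisfiability is in PSPACE for constraints of $\mathsf l$-length at most $c$.*

In [1] this is shown for constant-string patterns, and for regular-expression patterns when $c=1$. As observed there, regular constraints over two letters already make the problem PSPACE-hard.

## 5 Outline of the decision procedure

To test a regular constraint on $x$, it suffices to know $h(x)$ for one morphism $h$ into a finite monoid. If $x=y\circ z$, we compute $h(y)$ and $h(z)$ and multiply them. If $x=\mathsf{replaceAll}(y,e,z)$, we first compute $m=h(z)$, and from it a second morphism $h_{e,m}$ such that $h(x)$ can be read off from $h_{e,m}(y)$.

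When this recursion asks for an image of a source variable, we guess it. At the end we check that some strings have all the guessed images.

## 6 Decision procedure for $\mathsf{SL}[\mathsf{replaceAll}]$

### 6.1 A Single Use of replaceAll

Fix a pattern $e$ and let $L=\mathcal L(e)$.

**Markings.** Give each letter $a$ three versions, ordered by

$$\bar a<\hat a<a .$$

They stand for "delete", "replace" and "keep". A *marking* of a string $u$ chooses a version of the letter at each position. The markings of $u$ are ordered lexicographically.

For $t=a_1\cdots a_j$ put $\bar t=\bar a_1\cdots\bar a_j$ and, if $j\ge1$, put $\hat t=\hat a_1\bar a_2\cdots\bar a_j$. Extend this notation to languages and define

$$K=\begin{cases}(\hat L\cup\Sigma)^* & \text{if }\varepsilon\notin L,\\ \bar L\,(\Sigma\,\bar L)^* & \text{if }\varepsilon\in L.\end{cases}$$

A marking in $K$ describes an arbitrary choice of disjoint matches. Every string has such a marking, since $\Sigma^*\subseteq K$.

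Barring the transitions of an NFA for $L$ gives one for $\bar L$. For $\hat L$, add a fresh initial state with hatted copies of the transitions leaving the old one. The usual constructions for union, concatenation and star then give an NFA $(Q,\delta,q_0,F)$ for $K$ with $O(|e|)$ states.

Given a replacement $v$, let $v_0=v$ if $\varepsilon\in L$ and $v_0=\varepsilon$ otherwise. Let $\pi$ be the morphism from marked strings to $\Sigma^*$ with

$$\pi(\bar a)=\varepsilon,\qquad \pi(\hat a)=v,\qquad \pi(a)=a\,v_0 .$$

**Lemma 6.1.** *If $\alpha$ is the least marking of $u$ in $K$, then $\mathsf{replaceAll}(u,e,v)=v_0\,\pi(\alpha)$.*

*Proof.* We use induction on $|u|$, with $f$ as in Definition 3.1.

Suppose $\varepsilon\notin L$. The case $u=\varepsilon$ is trivial. Otherwise, a marking of $u$ in $K$ consists of a first block, which is a plain letter or some $\hat t$ with $t\in L$, followed by any marking in $K$ of the rest of $u$. Since $\hat a<a$, a block $\hat t$ gives a smaller marking than a plain letter. Since no string of $K$ begins with a barred letter, a longer $t$ gives a smaller marking than a shorter one.

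Hence $\alpha=\hat t\gamma$ if $t$ is the longest prefix of $u=tw$ in $L$, and $\alpha=a\gamma$ if $u=aw$ has no prefix in $L$. In both cases $\gamma$ is the least marking of $w$ in $K$. By induction, $\pi(\alpha)$ is $v f(w)$ or $a f(w)$ respectively, which is $f(u)$.

Suppose $\varepsilon\in L$. The markings of $u$ in $K$ are the strings $\bar t$ with $u=t\in L$, and the strings $\bar t a\gamma$ with $u=taw$, $t\in L$ and $\gamma\in K$ a marking of $w$. Since $\bar a<a$, the least one has $t$ longest and then $\gamma$ least. So $v\,\pi(\alpha)$ is $v$ or $v\,a\,v\,\pi(\gamma)=v\,a\,f(w)$ respectively, which is $f(u)$. ∎

**Example 6.2.** For $e=aa^*$, the markings of $baac$ in $K$ are

$$b\hat a\bar ac<b\hat a\hat ac<b\hat aac<ba\hat ac<baac,$$

and the least one gives $bvc$. For $e=a^*$, the least marking is $b\bar a\bar ac$, which gives $vbvcv$.

**Lists.** Let $M$ be a monoid. A *list* is a finite sequence of elements $(R,m)$ of the product monoid $\mathrm{Rel}(Q)\times M$. The product of two lists consists of all products of their entries, in lexicographic order of the indices:

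$$[A_1,\dots,A_r]\,[B_1,\dots,B_s]=[A_1B_1,\dots,A_1B_s,\ \dots,\ A_rB_1,\dots,A_rB_s].$$

This product is associative, with identity $[(\mathrm{id}_Q,1)]$.

An entry is *redundant* if its relation is contained in the union of the relations of the earlier entries. Let $\mathsf{prune}(A)$ be the list $A$ without its redundant entries. Equivalently, $\mathsf{prune}$ keeps an entry iff it is the first to contain some pair of states. So a pruned list has at most $|Q|^2$ entries.

**Lemma 6.3.** $\mathsf{prune}(AB)=\mathsf{prune}\big(\mathsf{prune}(A)\,\mathsf{prune}(B)\big)$.

*Proof.* Composition of relations distributes over union. So if $A_i$ is redundant in $A$, then the relation of $A_iB_j$ is covered by those of the earlier entries $A_{i'}B_j$ with $i'<i$. Likewise, if $B_j$ is redundant in $B$, it is covered by those of the entries $A_iB_{j'}$ with $j'<j$. Thus $\mathsf{prune}(A)\,\mathsf{prune}(B)$ arises from $AB$ by deleting only redundant entries. Such deletions do not change which entry is the first to contain a given pair. ∎

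By the lemma, the pruned lists form a monoid $M[Q]$ under the operation $(A,B)\mapsto\mathsf{prune}(AB)$, and $\mathsf{prune}$ is a morphism onto it. If $M$ is finite, so is $M[Q]$.

**The identity.** Let $h:\Sigma^*\to M$ be a morphism and let $m\in M$. Put $m_0=m$ if $\varepsilon\in L$ and $m_0=1$ otherwise. Define a morphism $h_{e,m}:\Sigma^*\to M[Q]$ by

$$h_{e,m}(a)=\mathsf{prune}\big[\,(\delta(\bar a),1),\ \ (\delta(\hat a),m),\ \ (\delta(a),h(a)\,m_0)\,\big].$$

For a list $A$, let $\mathsf{out}_{e,m}(A)=m_0m'$, where $(R,m')$ is the first entry of $A$ whose relation is accepting. If there is no such entry, let it be $1$.

**Proposition 6.4.** *For all strings $u,v$, with $m=h(v)$,*

$$h(\mathsf{replaceAll}(u,e,v))=\mathsf{out}_{e,m}\big(h_{e,m}(u)\big).$$

*Proof.* Multiply the three-entry lists of the letters of $u$ without pruning. The result lists the pairs $(\delta(\beta),h(\pi(\beta)))$ for all markings $\beta$ of $u$, in increasing order of $\beta$. Its first accepting entry therefore belongs to the least marking $\alpha$ in $K$.

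This entry is the first to contain a pair from $\{q_0\}\times F$, so it survives pruning and remains the first accepting entry. By Lemma 6.3 the pruned list is $h_{e,m}(u)$. Hence the right-hand side is $m_0\,h(\pi(\alpha))=h(v_0\,\pi(\alpha))$, which is the left-hand side by Lemma 6.1. ∎

**Example 6.5.** For $\Sigma=\{a\}$ and $e=aa^*$, the language $K$ has an NFA with states $0$ and $1$, where $0$ is initial and both are final. Writing $pq$ for $(p,q)$, its transitions are $\delta(\bar a)=\{11\}$, $\delta(\hat a)=\{01,11\}$ and $\delta(a)=\{00,10\}$. Let $h$ be the identity on $\Sigma^*$. Four of the nine markings of $aa$ survive pruning:

$$h_{e,v}(aa)=\big[(\{11\},\varepsilon),\ (\{10\},a),\ (\{01,11\},v),\ (\{00,10\},va)\big].$$

The first accepting entry is the third, and indeed $\mathsf{replaceAll}(aa,e,v)=v$.

### 6.2 The General Case

For a term $x$ and a morphism $h$ from $\Sigma^*$ to a finite monoid $M$, define the nondeterministic procedure $\mathsf{Eval}(x,h)$ as follows.

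1. If $x$ is a constant, return $h(x)$.
2. If $x$ is a source variable, guess $m\in M$, record the triple $(x,h,m)$, and return $m$.
3. If $\varphi$ contains $x=y\circ z$, return $\mathsf{Eval}(y,h)\cdot\mathsf{Eval}(z,h)$.
4. If $\varphi$ contains $x=\mathsf{replaceAll}(y,e,z)$, set $m:=\mathsf{Eval}(z,h)$ and return $\mathsf{out}_{e,m}(\mathsf{Eval}(y,h_{e,m}))$.

The recursion terminates because $\varphi$ is straight-line. The decision procedure has two steps.

**Step I.** For each conjunct $x\in e$ of $\psi$, let $\delta_e$ be the transition morphism of an NFA for $e$. Reject unless $\mathsf{Eval}(x,\delta_e)$ is accepting.

**Step II.** For each source variable $x$, guess a string $w_x$ letter by letter. Do not store the string. Keep only, for each record $(x,h,m)$, the image under $h$ of the prefix guessed so far. Accept iff $h(w_x)=m$ for every record $(x,h,m)$.

**Proposition 6.6.** *The procedure has an accepting run iff $C$ is satisfiable.*

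*Proof.* Let $\sigma$ be an assignment satisfying $\varphi$, extended to constants by the identity. Call a run *faithful to $\sigma$* if every record $(x,h,m)$ has $m=h(\sigma(x))$. In such a run each call $\mathsf{Eval}(x,h)$ returns $h(\sigma(x))$, by induction on the recursion and Proposition 6.4. So a faithful run passes Step I iff $\sigma$ satisfies $\psi$.

If $\sigma$ satisfies $C$, then the run that guesses faithfully and takes $w_x=\sigma(x)$ accepts. Conversely, by Step II an accepting run is faithful to the assignment determined by its strings $w_x$. It passes Step I, so this assignment satisfies $C$. ∎

#### 6.2.1 Complexity

*Proof of Theorem 4.1 and Corollary 4.3.* Let $N\ge2$ be the size of $C$, including the alphabet, and let $\ell$ be its $\mathsf l$-length. Every NFA used has at most $n=O(N)$ states.

The calls made for a conjunct $x\in e$ correspond to the paths from $x$ in the dependency graph. Such a path is determined by its length, which is at most $N$, and the positions of its at most $\ell$ $\mathsf l$-edges. So there are at most $N(N+1)^{\ell+1}$ calls in total, and at most that many records.

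The monoid changes only along $\mathsf l$-edges. Every monoid used therefore has the form $\mathrm{Rel}(Q_0)[Q_1]\cdots[Q_j]$ with $j\le\ell$ and all $|Q_i|\le n$. An element of $M[Q]$ consists of at most $n^2$ relations and as many elements of $M$. A product in $M[Q]$ takes at most $n^4$ products in $\mathrm{Rel}(Q)\times M$ and one pruning. By induction on $j$, an element occupies $N^{O(\ell+1)}$ bits, and guessing or multiplying elements takes time $N^{O(\ell+1)}$.

A morphism is stored as $|\Sigma|$ elements, and Step II keeps one further element per record. The whole procedure thus runs in nondeterministic space $N^{O(\ell+1)}$. This is $2^{O(N\log N)}$ because $\ell\le N$, and it is polynomial when $\ell$ is bounded. Proposition 6.6 and Savitch's theorem complete the proof. ∎

## 7 Related work

**Straight-Line Constraints.** The straight-line restriction comes from Lin and Barceló [5], and Theorem 4.1 is due to Chen et al. [1]. Two ideas from [1] reappear here. One is that the replacement matters only through the state pairs it induces, which becomes our element $m=h(z)$. The other is the removal of states already held by an earlier thread of the parsing automaton. Pruning applies the same principle to pairs of states, which is what allows two lists to be multiplied.

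The closest later treatment is that of Chen, Hague, Lin, Rümmer and Wu [2]. They prove decidability for all operations under which regular languages have effectively recognisable pre-images. They also show EXPSPACE-completeness for replaceAll together with concatenation, reversal and functional transducers, and their implementation enumerates the transition monoid to find the possible behaviours of the replacement. Pre-image propagation is extended to prioritised transducers, which model JavaScript matching, in [3], and to a larger class of formulas in [4]. These frameworks are more general than ours, but they rely on pre-image automata for each operation.

**Matching and Lexicographic Selection.** Karttunen [6] describes leftmost-longest replacement by inserting marks, and enforces the two conditions with separate finite-state filters. Selecting a lexicographically least candidate is a classical technique. It underlies Eilenberg's cross-section theorem [7] and the constructions of Sakarovitch and de Souza [8]. Johnson [9] uses semirings to select least outputs during a transduction, and Frisch and Cardelli [10] describe greedy matching by a least parse. Lemma 6.1 is an instance of this idea.

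**Monoids.** Representing regular constraints by morphisms into Boolean matrices is standard for word equations [11], and Step II is Kozen's method for intersecting automata [12]. The monoid $M[Q]$ plays the role that the wreath product plays for deterministic transducers. To our knowledge, its use for Theorem 4.1 is new, as is Corollary 4.3 for regular-expression patterns with $c>1$.

## 8 Conclusion

Leftmost-longest matching is a lexicographic minimum over a language with a linear-size NFA, and pruned lists compute this minimum under concatenation. Each level of nesting in the subject argument therefore costs a polynomial factor in space. This one estimate gives both the EXPSPACE bound and the PSPACE bound for bounded $\mathsf l$-length. We have not tested whether pruned lists are useful in a solver.

## Appendix A: The single-letter case

One more PSPACE bound appears in [1], for single-letter patterns and bounded diamond index. It is not needed above, but our procedure recovers it.

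A *diamond* is a pair of distinct paths in the dependency graph that share their endpoints and no other vertex. The *diamond index* $d$ is the greatest length of a sequence of diamonds in which each starts at a vertex reachable from the end of the previous one.

If the pattern is a letter $a$, then $h(\mathsf{replaceAll}(u,a,v))=h'(u)$, where $h'$ sends $a$ to $h(v)$ and agrees with $h$ on the other letters. Use this identity in case 4 of $\mathsf{Eval}$. The monoid then never changes, so the space is polynomial in $N$ and the number of paths.

To count the paths, repeatedly cut off from a path its shortest prefix that is not the only path between its endpoints. Two distinct paths with the same endpoints contain a diamond, so at most $d$ pieces are cut off. Each piece without its last edge is the only path between its endpoints, and so is the final remainder. A path is therefore determined by its endpoints and the last edges of its pieces. Hence there are $N^{O(d+1)}$ paths, and the space is polynomial when $d$ is bounded. ∎
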